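\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\renewcommand{\labelenumi}{\textit{\roman{enumi}.)}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cas}{\mathsf{t}}
\newcommand{\acts}{\mathbin{\triangleright}}
\newcommand{\Cinfty}{\mathscr{C}^\infty}
\newcommand{\D}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
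\newcommand{\Cor}{\operatorname{Cor}}

\title{Quasi-Commutative Star Products on Symplectic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A star product is quasi-commutative if it is commutative up to the universal $R$-matrix of a quantum group acting on it. Twist star products are the best known examples, and on compact symplectic manifolds they are strongly obstructed. We show that over the complex numbers quasi-commutative star products are abundant. Every symplectic manifold with rational class and symplectically trivial complexified tangent bundle has one, and a single quantum group suffices in each dimension. Conversely, the complexified tangent bundle has to be flat. Thus every symplectic surface, including the sphere, has such a star product, and a closed symplectic four-manifold with rational class has one if and only if its signature vanishes. The proof rests on an $h$-principle for maps inducing a real symplectic form from a holomorphic one.
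\end{abstract}

\tableofcontents

\section{Introduction}

Every symplectic manifold $M$ has star products in the sense of \cite{bayen}, but a general one offers little help in deforming the rest of the geometry of $M$. The situation is much better if the star product is a module algebra over a Hopf algebra with a universal $R$-matrix $R=R_1\otimes R_2$, and
\begin{equation}\label{eq:qc}
u\star v=(R_2\acts v)\star(R_1\acts u).
\end{equation}
Such \emph{quasi-commutative} algebras are the basis of a braided differential geometry \cite{aschieri,weberphd}. A star product induced by a Drinfel'd twist $\mathcal F$ is of this kind, with $R=\mathcal F_{21}\mathcal F^{-1}$. It is natural to ask on which manifolds these structures exist.

The answers known so far are negative. Bieliavsky, Esposito, Waldmann and Weber \cite{beww} proved that a compact connected symplectic manifold with a twist star product is homogeneous, and they excluded the sphere and all surfaces of higher genus. They also drew the same conclusions for quasi-commutative star products. D'Andrea and Weber \cite{dandrea} found an obstruction in terms of equivariant line bundles, which excludes twists based on $\mathfrak{gl}_{n+1}(\C)$ on $\CP^n$. See \cite{webermaster,weberphd} for further discussion.

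The arguments of \cite{beww} assume that the Lie algebra acts by real vector fields and that the classical $r$-matrix is skew-symmetric. However, star products deform the algebra of complex-valued functions, whose derivations are complex vector fields, and the $r$-matrices of the standard quantum groups are not skew-symmetric. We study the question without these two restrictions, and the answer changes completely. We call $\omega$ \emph{rational} if its de Rham class is a real multiple of an integral class. The bundle $T_\C M=TM\otimes\C$ always carries the complex bilinear extension of $\omega$.

\begin{theorem}\label{thm:main}
Let $(M,\omega)$ be a connected symplectic manifold of dimension $2n$, not necessarily compact.
\begin{enumerate}
\item If $\omega$ is rational and $T_\C M$ is trivial as a complex symplectic vector bundle, then $(M,\omega)$ has a quasi-commutative star product. Up to rescaling $\hbar$, the quantum group depends only on $n$. It is a quantization of $\mathfrak{sl}_2(\C)^{\oplus 2n}$.
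\item If $(M,\omega)$ has a quasi-commutative star product for any quantum group, then $T_\C M$ admits a flat connection. In particular, the real Pontryagin classes of $M$ vanish.
\end{enumerate}
\end{theorem}

In low dimensions the two conditions coincide.

\begin{corollary}\label{cor:low}
Every symplectic surface has a quasi-commutative star product. A closed connected symplectic four-manifold with rational $\omega$ has one if and only if its signature is zero.
\end{corollary}

So neither homogeneity nor any condition on the fundamental group is needed. The star products we construct retain a principal benefit of twists: they extend to an associative deformation of all tensor fields and differential forms (Proposition~\ref{prop:tensor}). Both restrictions really have to be dropped, since the sphere remains impossible if either of them is kept (Proposition~\ref{prop:obstructions}).

The proof has three parts. First, the quantization theorem of Etingof and Kazhdan reduces the problem to its semiclassical limit. Second, we prove an $h$-principle for smooth maps $f$ from $M$ to a holomorphic symplectic manifold $(X,\Omega)$ of complex dimension $2n$ satisfying $f^*\Omega=\omega$ (Theorem~\ref{thm:h}). Such a map pulls back holomorphic vector fields on $X$ to complex vector fields on $M$. Third, we find a universal target. It is the open symplectic leaf of a Poisson structure on $(\CP^1)^{2n}$ defined by an $r$-matrix. Its points can be read as broken geodesics on $\Sph^2$, so it approximates the loop space of $\Sph^2$, and this is why it receives all rational classes.

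The Poisson structure in the third part is one of the mixed product structures of Lu and Mouquin \cite{lu}. Its open leaf is known from the theory of wild character varieties \cite{boalch}. Our $h$-principle sharpens, for these targets, the Gromov--Lees theorem on totally real immersions \cite{gromov}, which does not prescribe $f^*\Omega$. We use Gromov's flexible sheaves together with the approximation by automorphisms of Anders\'en and Lempert \cite{andersen}, in the form developed in \cite{forstnericrosay,forstneric}. The closest analytic work is that of Forstneri\v c, L{\o}w and {\O}vrelid \cite{flo}, on approximating isotopies of totally real submanifolds by symplectic automorphisms. The new step is Proposition~\ref{prop:cutoff}, which cuts off an arbitrary deformation of solutions across a hypersurface.

We do not settle the case of irrational classes, and in dimensions six and higher the two conditions of Theorem~\ref{thm:main} need not agree. For simply connected $M$ the gap is only the difference between triviality as a complex and as a complex symplectic bundle. We also make no claim that our star products are Hermitian.

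\section{Preliminaries}

All functions are complex-valued unless stated otherwise, and $\mu$ denotes their pointwise product. We normalize star products by $u\star v-v\star u=\hbar\{u,v\}+\cdots$. Let $\g$ be a finite-dimensional complex Lie algebra.

\begin{definition}[$r$-Matrix]
An $r$-matrix is an element $r\in\g\otimes\g$ such that $\cas=r+r^{21}$ is invariant and
\begin{equation}\label{eq:cybe}
[r^{12},r^{13}]+[r^{12},r^{23}]+[r^{13},r^{23}]=0 .
\end{equation}
It \emph{induces} a Poisson bracket on $M$ if there is a Lie algebra homomorphism $\phi\colon\g\to\Gamma^\infty(T_\C M)$ with
\begin{equation}\label{eq:induced}
\{u,v\}=\mu\bigl(r\acts(u\otimes v)\bigr),
\end{equation}
where $\acts$ is the action of $\U(\g)$ extending $\phi$.
\end{definition}

By a \emph{quantum group} we mean a quasi-triangular quantized universal enveloping algebra $(\mathcal H,R)$ over $\C[[\hbar]]$, with $\mathcal H/\hbar\mathcal H=\U(\g)$ and $R=1\otimes1+\hbar r+\cdots$. Then $r$ is an $r$-matrix \cite{drinfeld}.

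\begin{definition}[Quasi-commutativity, \cite{aschieri}]
A star product is quasi-commutative if $(\Cinfty(M)[[\hbar]],\star)$ is a module algebra over a quantum group $(\mathcal H,R)$ and \eqref{eq:qc} holds.
\end{definition}

We use the following result from \cite[Sect.~3 and 6]{ek}. Here $\Phi$ is a Drinfel'd associator. We only need that it is a power series in two noncommuting variables which equals $1$ when they commute.

\begin{theorem}[Etingof--Kazhdan]\label{thm:ek}
For every $r$-matrix there is a counital element $J=1\otimes1+\frac\hbar2r+\cdots$ of $(\U(\g)\otimes\U(\g))[[\hbar]]$ with
\begin{equation}\label{eq:J}
\Phi(\hbar\cas^{12},\hbar\cas^{23})\,(\Delta\otimes1)(J)\,(J\otimes1)=(1\otimes\Delta)(J)\,(1\otimes J).
\end{equation}
The coproduct $J^{-1}\Delta J$ and $R=J_{21}^{-1}\mathrm e^{\hbar\cas/2}J$ make $\U(\g)[[\hbar]]$ a quantum group.
\end{theorem}

The next statement is known in substance; compare \cite{libland}.

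\begin{proposition}\label{prop:quantize}
A Poisson bracket has a quasi-commutative star product if and only if it is induced by an $r$-matrix.
\end{proposition}

\begin{proof}
Modulo $\hbar$, a quantum group action becomes an action of $\g$ by derivations, and the first order of \eqref{eq:qc} is \eqref{eq:induced}. Conversely, assume \eqref{eq:induced}. Skew-symmetry of the bracket gives $\mu\circ\cas=0$. Put
\begin{equation}\label{eq:star}
u\star v=\mu\bigl(J\acts(u\otimes v)\bigr).
\end{equation}
The product of three functions annihilates the images of $\cas^{12}$ and $\cas^{23}$, so \eqref{eq:J} gives associativity. By construction $\star$ is a module algebra for $J^{-1}\Delta J$, and it quantizes \eqref{eq:induced}. Finally, $\mu\circ J_{21}R=\mu\circ\mathrm e^{\hbar\cas/2}J=\mu\circ J$, which is \eqref{eq:qc}.
\end{proof}

We can now prove Theorem~\ref{thm:main}, \textit{ii.)}. For skew-symmetric $r$, closely related flat connections appear in \cite{boucetta}.

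\begin{proposition}[Obstructions]\label{prop:obstructions}
Suppose that the Poisson bracket of a connected symplectic manifold $(M,\omega)$ is induced by an $r$-matrix.
\begin{enumerate}
\item The bundle $T_\C M$ admits a flat connection.
\item If $r$ is skew-symmetric, then $\omega$ is exact on the universal cover $\tilde M$.
\item If $\g$, $r$ and the vector fields are real and $M$ is compact, then $M$ is homogeneous and $\pi_2(M)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $Y_u=\{u,\,\cdot\,\}$. Define a $\g$-valued one-form $\theta$ by letting the first leg of $r$ act on $u$, that is, $\theta(Y_u)=(r_1\acts u)\,r_2$. Then $\phi_x\circ\theta_x=\mathrm{id}$ for all $x\in M$. For $a\in\U(\g)^{\otimes3}$, let $\langle a\rangle$ be obtained by applying the first two legs to $u$ and $v$ and multiplying the resulting functions. Using skew-symmetry of the bracket for the second identity, we find
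\begin{align*}
Y_u(\theta Y_v)&=\langle r^{12}r^{23}\rangle,&
-Y_v(\theta Y_u)&=\langle r^{12}r^{13}\rangle,\\
\theta([Y_u,Y_v])&=\langle(r^{13}+r^{23})r^{12}\rangle,&
[\theta Y_u,\theta Y_v]&=\langle[r^{13},r^{23}]\rangle .
\end{align*}
So \eqref{eq:cybe} gives $\D\theta+\frac12[\theta,\theta]=0$, and $\nabla=\D+\operatorname{ad}\theta$ is a flat connection on $M\times\g$. If $\xi$ is a section of $\ker\phi$, then $0=[\phi(\theta Y),\phi(\xi)]=\phi(\nabla_Y\xi)$. Hence $\nabla$ descends to $(M\times\g)/\ker\phi=T_\C M$.

On $\tilde M$ we have $\theta=D^{-1}\D D$ for a map $D$ into the simply connected group $G$ of $\g$. If $r$ is skew-symmetric, we may assume it to be non-degenerate by passing to the subalgebra spanned by its legs, as in \cite{beww}. Then $\omega$ is the pull-back under $D$ of the closed left-invariant form $\pm r^{-1}$, and $H^2(G,\C)=0$.

In the last case $\phi$ integrates to a right action of the real group $G$. Since $\phi\circ\theta=\mathrm{id}$, the covering map is $\tilde x\mapsto x_0\cdot D(\tilde x)$ for some $x_0\in M$. Thus the action is transitive, and the covering map factors through $G$, which has $\pi_2(G)=0$.
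\end{proof}

\section{An $h$-principle for complex symplectic maps}

Put $m=2n$. Let $\Omega_0$ be the standard holomorphic symplectic form on $\C^m$ and let $\lambda=\frac12\Omega_0(z,\D z)$. Their restrictions to $\R^m$ are denoted by $\omega_0$ and $\lambda_0$. For a smooth map $f\colon M\to\C^m$ we regard $\D f$ as a complex linear map $T_\C M\to\C^m$, and we call $f$ \emph{totally real} where this map is invertible.

\begin{theorem}\label{thm:h}
Let $X\subseteq\C^m$ be open, with a holomorphic symplectic form $\Omega$ whose periods form a discrete subgroup $\Lambda\subset\C$. Assume that every point of $X$ lies in the image of a holomorphic map $\kappa\colon\C^m\to X$ with $\kappa^*\Omega=\Omega_0$.

Let $(M,\omega)$ be a real symplectic manifold of dimension $m$. Let $f_0\colon M\to X$ be a smooth map with $f_0^*[\Omega]=[\omega]$ and $f_0^*TX\cong T_\C M$ as complex symplectic vector bundles. Then $f_0$ is homotopic to a smooth map $f$ with $f^*\Omega=\omega$.
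\end{theorem}

Choose a smooth principal $\C/\Lambda$-bundle $\hat X\to X$ with a connection form $\Theta$ of curvature $\Omega$. For open $U\subseteq\R^m$, a \emph{solution} is a smooth map
\begin{equation}\label{eq:solution}
F\colon U\to\hat X\qquad\text{with}\qquad F^*\Theta=\lambda_0 .
\end{equation}
Its projection $f$ to $X$ satisfies $f^*\Omega=\omega_0$ and is therefore totally real. Spaces of maps carry the compact-open $\Cinfty$-topology. The \emph{flat model} is $\C^m\times\C$ with $\Theta_0=\lambda+\D S$, where $S$ is the last coordinate. Each $\kappa$ lifts to a local diffeomorphism $\hat\kappa\colon\C^m\times\C\to\hat X$ with $\hat\kappa^*\Theta=\Theta_0$.

For a small map $V=(v,\sigma)\colon U\to\C^m\times\C$, define $F+V$ by parallel transport along the segments from $f$ to $f+v$, followed by translation by $\sigma$. Every map close to $F$ has this form, and Cartan's formula gives
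\begin{equation}\label{eq:variation}
(F+V)^*\Theta=F^*\Theta+\D\sigma+\int_0^1\Omega_{f+sv}(v,\D f+s\,\D v)\,\D s .
\end{equation}
The infinitesimal deformations of a solution are thus exactly the maps
\begin{equation}\label{eq:infinitesimal}
V(H)=\bigl(\D f(X_H),H\bigr),\qquad \iota_{X_H}\omega_0=-\D H,
\end{equation}
with $H$ an arbitrary smooth complex function.

We need three lemmas. The first corrects small errors. Its proof adapts G\"unther's way of avoiding a loss of derivatives \cite{guenther}.

\begin{lemma}[Correction]\label{lem:cor}
Let $K\subset U$ be compact and let $d>0$ be small. There is a smooth operator $F\mapsto\Cor F$, defined on an open neighbourhood of the set of all solutions on $U$, with the following properties.
\begin{enumerate}
\item $\Cor F$ is a solution near $K$ and on every open set on which $F$ is a solution. It equals $F$ outside the $d$-neighbourhood of $K$.
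\item $(\Cor F)(x)$ depends only on the restriction of $F$ to the $d$-ball around $x$. It equals $F(x)$ if $F$ is a solution on that ball.
\item If $F_\epsilon$ is a smooth curve with $F_\epsilon^*\Theta-\lambda_0=O(\epsilon^2)$, then $\Cor F_\epsilon=F_\epsilon+O(\epsilon^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be a closed ball on which $f$ is totally real, and let $\eta$ be a small one-form supported in $B$. We solve $(F+V)^*\Theta=F^*\Theta+\eta$ with $V$ supported in $B$. Write the integral in \eqref{eq:variation} as $\Omega_f(v,\D f)+q(v)$. Then
\[
\D q(v)=(f+v)^*\Omega-f^*\Omega-\D\bigl(\Omega_f(v,\D f)\bigr)
\]
depends only on $v$ and its first derivatives, and vanishes to second order in them.

By \cite[Sect.~3]{costabel}, the Bogovski\u{\i} operators $T$ of the ball are pseudodifferential of order $-1$, preserve support in $B$, and satisfy $q=\D Tq+T\D q$ on one-forms supported in $B$. It therefore suffices to put $\sigma=-Tq(v)$ and to solve
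\[
\Omega_f(v,\D f)+T\D q(v)=\eta .
\]
For $s>m/2+1$, the left side is a smooth map, defined near zero, between spaces of $H^s$-sections supported in $B$. Its derivative at zero is the invertible pointwise operator $v\mapsto\Omega_f(v,\D f)$. So there is a unique small solution $v$, and $v=0$ for $\eta=0$. The commutators of $T$ with coordinate derivatives again have order $-1$. Differentiating the equation by difference quotients therefore shows successively that $v\in H^{s+1},H^{s+2},\dots$, and that the linearization at $v$ is invertible on each of these spaces. Hence $V$ is smooth and depends smoothly on $(f|_B,\eta)$.

Now cover $K$ by small balls $B_i$ centred on a grid. They can be divided into classes of pairwise disjoint balls, with the number of classes bounded in terms of $m$. Choose functions $\chi_i$ supported in $B_i$ with sum $1$ near $K$. Apply the preceding construction with $\eta_i=\chi_i(\lambda_0-F^*\Theta)$, where $F$ is the original map, one class after another. The remaining error is $(1-\sum\chi_i)$ times the original one. For a sufficiently fine grid all assertions follow.
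\end{proof}

Call $f\colon U\to\C^m$ \emph{good on} a compact set $K$ if it is totally real at the points of $K$, injective on $K$, and $f(K)$ is polynomially convex. The next lemma is a version of a result of L{\o}w and Wold \cite{low}.

\begin{lemma}[Stability]\label{lem:stable}
If $f$ is good on $K$, then $K$ has a compact neighbourhood $K'$ such that all maps sufficiently close to $f$ are good on every compact subset of $K'$.
\end{lemma}

\begin{proof}
All $f'$ close to $f$ are totally real embeddings of a fixed neighbourhood $W$ of $K$. The squared distance $\varrho$ from $f'(W)$ is strictly plurisubharmonic on a fixed neighbourhood $N$ of $f(K)$. Since $f(K)$ has a basis of polynomially convex neighbourhoods, we can arrange that for every compact $C\subseteq K'$ the polynomial hull $Y$ of $f'(C)$ lies in $N$.

A plurisubharmonic function near $Y$ attains its maximum over $Y$ on $f'(C)$; apply \cite[Thm.~4.3.4]{hoermander} in a pseudoconvex Runge neighbourhood of $Y$. Thus $\varrho=0$ on $Y$. If there were a point $y\in Y\setminus f'(C)$, adding a small bump at $y$ to $\varrho$ would contradict this maximum principle.
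\end{proof}

The third lemma fills in a solution from boundary data. The filling is in general far from the given maps, and this is why the charts $\kappa$ have to be defined on all of $\C^m$.

\begin{lemma}[Filling]\label{lem:fill}
Let $B\subset\R^m$ and $C\subset\operatorname{int}B$ be compact. Let $F_{p,\tau}$ be maps from a neighbourhood of $B$ to the flat model. Assume that they are smooth in $\tau\in[0,1]$ and, with all derivatives, continuous in a parameter $p$ from a compact metric space. Suppose that $F_{p,0}$ is a solution, that all $F_{p,\tau}$ are solutions outside $C$, and that all $f_{p,\tau}$ are good on $\partial B$.

Then there is a continuous family of solutions $F'_p$ which agree with $F_{p,1}$ outside a fixed compact subset of $\operatorname{int}B$. Moreover, $F'_p=F_{p,0}$ whenever $F_{p,\tau}$ is independent of $\tau$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:stable} and compactness, there is a compact neighbourhood $K'$ of $\partial B$, disjoint from $C$, on which all maps close to the $f_{p,\tau}$ are good. Let $P_0$ be the closed set of parameters for which $F_{p,\tau}$ is independent of $\tau$. All estimates below are uniform in $(p,\tau)$.

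\emph{Step 1: holomorphic approximation.} Multiply $F_{p,\tau}$ by a fixed cut-off function equal to $1$ near $B\cup K'$. Then multiply its Fourier transform by $\vartheta(\epsilon\xi)$, where $\vartheta$ has compact support and equals $1$ near zero. This gives entire maps $F^\epsilon$. Each of their derivatives is bounded on the strip $|\operatorname{Im}z|\le\epsilon$, independently of $\epsilon$. Near $B\cup K'$ in $\R^m$ we have $F^\epsilon-F_{p,\tau}=O(\epsilon^\infty)$ with all derivatives.

By Taylor's formula, the holomorphic form $\eta=(F^\epsilon)^*\Theta_0-\lambda$ is $O(\epsilon^\infty)$, with all derivatives, on the part of the strip over a neighbourhood of $K'$. For $\tau=0$ the same holds over a neighbourhood of $B\cup K'$. We apply Moser's argument. Define holomorphic vector fields by $\iota_{Y_s}(\Omega_0+s\,\D\eta)=-\eta$. Their flow $\varphi_s$ exists for $s\in[0,1]$ on half of the strip, over a slightly smaller set, and
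\[
\varphi_1^*(\lambda+\eta)=\lambda+\D w,\qquad w=\int_0^1\varphi_s^*\bigl((\lambda+s\eta)(Y_s)\bigr)\,\D s .
\]
Both $\varphi_1-\mathrm{id}$ and $w$ are $O(\epsilon^\infty)$. Thus $A_{p,\tau}=F^\epsilon\circ\varphi_1-(0,w)$ is holomorphic and satisfies $A_{p,\tau}^*\Theta_0=\lambda$. By the Cauchy estimates it is as close as we wish to $F_{p,\tau}$ on $K'$. The map $A_{p,0}$ is defined near all of $B$ and is close to $F_{p,0}$ there. We now fix $\epsilon$.

\emph{Step 2: approximation by automorphisms.} Write $A_{p,\tau}=(a_{p,\tau},S_{p,\tau})$. The maps $a_{p,\tau}$ are good on $K'$, so they are biholomorphic on a common complex neighbourhood of $K'$. Put
\[
H_{p,\tau}=\Theta_0(\partial_\tau A_{p,\tau})\circ a_{p,\tau}^{-1}.
\]
For a holomorphic function $H$, let $\hat X_H=(X_H,H-\lambda(X_H))$, where $\iota_{X_H}\Omega_0=-\D H$. This vector field preserves $\Theta_0$. Differentiating $A_{p,\tau}^*\Theta_0=\lambda$ shows that the curves $\tau\mapsto A_{p,\tau}(z)$ are integral curves of $\hat X_{H_{p,\tau}}$.

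The function $H_{p,\tau}$ is holomorphic near the polynomially convex set $a_{p,\tau}(K')$. By the Oka--Weil theorem and a partition of unity in $(p,\tau)$, it can be approximated arbitrarily well, on a neighbourhood of fixed radius of this set, by polynomials of the form
\[
\sum_jc_j(p,\tau)\,\ell_j^{\,k_j}.
\]
Here the $\ell_j$ are finitely many linear forms and the $c_j$ are continuous. We use that powers of linear forms span all polynomials. Since $H_{p,\tau}=0$ for $p\in P_0$, we can take $c_j=0$ there.

The field $\hat X_{\ell^k}$ is complete, because $\ell$ is constant along it and its components depend only on $\ell$. Compose these flows over many short time intervals. By the convergence of Euler's method, we obtain a continuous family of automorphisms $\Psi_p$ of $\C^m\times\C$ preserving $\Theta_0$, such that $\Psi_p\circ A_{p,0}$ is arbitrarily close to $A_{p,1}$ on a fixed complex neighbourhood of $K'$. Hence $\tilde F_p=\Psi_p\circ A_{p,0}$ is a solution near all of $B$, and it is arbitrarily $\Cinfty$-close to $F_{p,1}$ on $K'$. For $p\in P_0$ we have $\Psi_p=\mathrm{id}$.

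\emph{Step 3: gluing.} Let $\chi$ have compact support in $\operatorname{int}B$, with $\chi=1$ near $B\setminus\operatorname{int}K'$. The map $\chi\tilde F_p+(1-\chi)F_{p,1}$ is a solution outside a fixed compact subset of $\operatorname{int}B\cap\operatorname{int}K'$, and it is close to the solution $F_{p,1}$ on $K'$. Apply Lemma~\ref{lem:cor} on $\operatorname{int}K'$, with small $d$, to obtain solutions $F''_p$. The accuracy needed here depends only on data fixed before Step~1.

For $p\in P_0$, the solution $F''_p$ is arbitrarily close to $F_{p,0}$ on all of $B$. Take a function $\beta(p)\in[0,1]$ equal to $1$ on $P_0$ and supported very near $P_0$. For $p$ in its support, both $F''_p$ and $F_{p,1}$ are close to $F_{p,0}$. So Lemma~\ref{lem:cor} applies on $\operatorname{int}B$, and $F'_p=\Cor\bigl((1-\beta)F''_p+\beta F_{p,1}\bigr)$ has all the required properties.
\end{proof}

We come to the main step. A given deformation need not be good along a hypersurface. We therefore break it into small pieces and perform each piece in its own thin layer. The pieces are chosen with non-real Hamiltonians, so that the two faces of a layer are never pushed into each other.

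\begin{proposition}[Cutting off deformations]\label{prop:cutoff}
Let $\psi\colon U\to\R$ be smooth, with $\psi^{-1}([-1,2])$ compact and free of critical points. Let $F_{p,t}\colon U\to\hat X$, $t\in[0,1]$, be a continuous family of solutions, with $p$ in a compact polyhedron. Then there is a continuous family of solutions $F'_{p,t}$ on $U$ with
\[
F'_{p,t}=F_{p,t}\ \text{ on }\{\psi\ge2\},\qquad
F'_{p,t}=F_{p,0}\ \text{ on }\{\psi\le0\},\qquad
F'_{p,0}=F_{p,0}.
\]
\end{proposition}

\begin{proof}
Approximate the family by one which is smooth in $t\in[0,2]$ and unchanged at $t=0$. By Lemma~\ref{lem:cor} we may assume that it consists of solutions near $\psi^{-1}([-1,2])$. The same lemma glues it to the original family in $\{1<\psi<2\}$. So we may assume that $F_{p,t}$ is smooth in $t$, and it remains to interpolate between $F_{p,0}$ and $F_{p,t}$ across $K=\psi^{-1}([0,1])$.

\emph{Step 1: elementary deformations.} For $u=(p,t,s)$ with $t,s\in[0,1]$, put $F_{u,\epsilon}=F_{p,(s+\epsilon)t}$ and $F_u=F_{u,0}$. By \eqref{eq:infinitesimal}, near $K$ we have
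\[
F_{u,\epsilon}=F_u+\bigl(\epsilon V(H_u)+E_{u,\epsilon}\bigr),\qquad E_{u,\epsilon}=O(\epsilon^2).
\]
Here and below, estimates hold with all space derivatives and uniformly in the parameters.

Cover the compact set of pairs $(x,u)$ with $x\in K$ by finitely many products $B_j\times P_j$ of open balls and open parameter sets. By the hypothesis on $X$, and by Lemma~\ref{lem:stable} applied to points, we can choose them so small that the following holds. Some $\hat\kappa_j$ has a local inverse near the compact set of all $F_u(x)$ with $(x,u)\in\bar B_j\times\bar P_j$. In this chart, $f_u$ is good on every compact subset of $\bar B_j$, for all $u\in\bar P_j$.

Choose functions $\chi_j(x,u)$, smooth in $x$ and compactly supported in $B_j\times P_j$, with sum $1$ for $x$ near $K$. List each product twice, halving $\chi_j$, and let $L$ be the total number of indices. Since $1+\I$ and $1-\I$ form a real basis of $\C$, near $K$ we can write
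\begin{equation}\label{eq:phases}
H_u=\sum_{j=1}^LH_{u,j},\qquad H_{u,j}=(1\pm\I)\cdot(\text{a real function}),
\end{equation}
where $H_{u,j}$ is supported in $\operatorname{supp}\chi_j$ and vanishes for $t=0$. For $a\in[0,1]^L$ and small $\epsilon$, put
\[
G_{u,\epsilon,a}=\Cor\Bigl(F_u+\sum_ja_j\bigl(\epsilon V(H_{u,j})+\chi_jE_{u,\epsilon}\bigr)\Bigr).
\]
The argument of $\Cor$ solves \eqref{eq:solution} up to $O(\epsilon^2)$. Thus, if $d$ in Lemma~\ref{lem:cor} is small, the maps $G_{u,\epsilon,a}$ are solutions near $K$ with the following properties.
\begin{itemize}
\item Near $K$, they equal $F_u$ for $a=(0,\dots,0)$ and $F_{u,\epsilon}$ for $a=(1,\dots,1)$.
\item They depend on $a_j$ only over a fixed compact subset of $B_j\times P_j$, and they do not depend on $a$ for $t=0$.
\item $G_{u,\epsilon,a}=F_u+\bigl(\epsilon\sum_ja_jV(H_{u,j})+O(\epsilon^2)\bigr)$.
\end{itemize}

\emph{Step 2: layers.} Take $N$ large and put $\epsilon=1/N$ and $\delta=\epsilon/L$. For $s=0,\frac1N,\dots,\frac{N-1}N$ in turn, raise $a_1,\dots,a_L$ from $0$ to $1$, one after another. This joins $F_{p,0}$ to $F_{p,t}$ by $NL$ paths of the form
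\[
G_\tau=G_{u,\epsilon,(1,\dots,1,\tau,0,\dots,0)},\qquad\tau\in[0,1],
\]
with $\tau$ in the $j$-th place. Assign to them, in order, the $NL$ layers $\{c\le\psi\le c+\delta\}$ into which $K$ is divided. It suffices to find on each layer a continuous family of solutions which equals $G_0$ near $\{\psi=c\}$ and $G_1$ near $\{\psi=c+\delta\}$, and which equals $G_0$ whenever $G_\tau$ is independent of $\tau$.

Only parameters $u\in\bar P_j$ and the set $B=\bar B_j\cap\{c\le\psi\le c+\delta\}$ need attention. For large $N$ we may work there in the flat model by means of $\hat\kappa_j$, and we use the same letters for the lifted maps. Let $\vartheta\colon\R\to[0,1]$ be smooth, equal to $0$ near $(-\infty,0]$ and to $1$ near $[1,\infty)$. The maps
\[
\tilde G_\tau=G_0+\vartheta\Bigl(\frac{\psi-c}\delta\Bigr)(G_\tau-G_0)
\]
are solutions outside a compact subset of $\operatorname{int}B$, and $\tilde G_0=G_0$ is a solution everywhere. If their projections $\tilde g_\tau$ to $\C^m$ are good on $\partial B$, then Lemma~\ref{lem:fill}, followed by composition with $\hat\kappa_j$, gives the required solutions.

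\emph{Step 3: goodness.} On $\partial B$, the map $\tilde g_\tau$ agrees with
\[
b_\tau=g_0+\frac{\psi-c}\delta\,(g_\tau-g_0).
\]
Since $\epsilon=L\delta$, we have $b_\tau=b^0_\tau+O(1/N)$ with all derivatives, where
\[
b^0_\tau=f_u+L\tau(\psi-c)\,\D f_u(X_{H_{u,j}}).
\]
On $K_c=\bar B_j\cap\{\psi=c\}$ the map $b^0_\tau$ equals $f_u$, and its differential is
\[
\D f_u\circ\bigl(\mathrm{id}+L\tau\,X_{H_{u,j}}\otimes\D\psi\bigr).
\]
The determinant of the second factor is $1+L\tau X_{H_{u,j}}(\psi)$. It does not vanish: $\omega_0$ and $\psi$ are real, so $X_{H_{u,j}}(\psi)\in(1\pm\I)\R$ by \eqref{eq:phases}. Hence $b^0_\tau$ is good on $K_c$.

The parameters $(u,\tau,c)$ range over a compact set independent of $N$. By Lemma~\ref{lem:stable}, for large $N$ all the maps $b_\tau$ are therefore good on all compact subsets of $B$, in particular on $\partial B$. Thus $\tilde g_\tau$ is injective on $\partial B$, with polynomially convex image. It is totally real there because $\tilde G_\tau$ is a solution near $\partial B$.
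\end{proof}

To finish we use Gromov's homomorphism theorem \cite[Sect.~2.2.1]{gromov}. A continuous sheaf on a manifold is \emph{flexible} if, for all compact $C'\subseteq C$, restriction from germs along $C$ to germs along $C'$ is a Serre fibration. The theorem states that a morphism of flexible sheaves which is a weak homotopy equivalence on all stalks is a weak homotopy equivalence on global sections.

\begin{proof}[Proof of Theorem~\ref{thm:h}]
Since $\omega-f_0^*\Omega$ is exact, the bundle $\hat M=f_0^*\hat X$ has a connection of curvature $\omega$. Let $\mathscr S$ be the sheaf on $M$ of connection-preserving principal bundle maps from $\hat M$ to $\hat X$. Over a Darboux ball, trivialize $\hat M$ so that its connection form is $\lambda_0$. Then $\mathscr S$ becomes the sheaf of solutions of \eqref{eq:solution}.

This sheaf is flexible. Indeed, write $C$ as the union of $C'$ and finitely many compact sets lying in Darboux balls, and add these one at a time. The restriction $\mathscr S(A\cup A')\to\mathscr S(A)$ is a pull-back of $\mathscr S(A')\to\mathscr S(A\cap A')$, so we may work in a single Darboux ball. Given a deformation on a neighbourhood $U$ of $C'$, Sard's theorem provides $\psi$ as in Proposition~\ref{prop:cutoff}, with $\psi>2$ near $C'$ and $\psi<-1$ outside a compact subset of $U$. That proposition yields a deformation which is unchanged near $C'$ and stationary outside a compact subset of $U$. This is the required lift.

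Let $\mathscr S'$ be the sheaf of continuous sections of the following bundle over $M$. A point of its fibre over $x$ is an equivariant map $\hat M_x\to\hat X_z$, for some $z\in X$, together with a symplectic isomorphism $T_{\C,x}M\to T_zX$. As a sheaf of sections of a bundle, $\mathscr S'$ is flexible. Taking values and differentials defines a morphism $\mathscr S\to\mathscr S'$.

This morphism is a weak equivalence on stalks. Moser's argument with the radial homotopy gives holomorphic Darboux germs $k_z\colon(T_zX,0)\to(X,z)$, with differential the identity at $0$, which depend continuously on $z$. In Darboux coordinates centred at the given point of $M$, a germ of a solution is determined by $f$ and $F(0)$. The homotopy
\[
f_s(x)=k_z\bigl(s^{-1}k_z^{-1}(f(sx))\bigr),\qquad z=f(0),
\]
retracts these germs onto those of the form $k_z\circ(\text{linear symplectic map})$. The latter are parametrized by the fibre above.

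By hypothesis $\mathscr S'$ has a global section over $f_0$. Gromov's theorem deforms it to a section of $\mathscr S$, whose base map $f$ satisfies $f^*\Omega=\omega$.
\end{proof}

\section{A universal $r$-matrix}

Let $\mathfrak{sl}_2(\C)$ act on $\CP^1$ by $e=\partial_z$, $h=-2z\partial_z$ and $f=-z^2\partial_z$. Its standard $r$-matrix is
\[
r_+=e\otimes f+\tfrac14h\otimes h,
\]
which acts as $w(z-w)\,\partial_z\otimes\partial_w$. Put $r_-=-r_+^{21}$. Then $r_-$ is also an $r$-matrix, and $r_+-r_-$ is invariant.

Let $\g=\g_1\oplus\dots\oplus\g_m$ be the sum of $m=2n$ copies of $\mathfrak{sl}_2(\C)$, acting on $Z=(\CP^1)^m$. Following \cite{lu}, let $r\in\g\otimes\g$ have the component $r_+$ in $\g_i\otimes\g_j$ for $i\le j$, and the component $r_-$ for $i>j$.

\begin{lemma}\label{lem:target}
The element $r$ is an $r$-matrix and induces a holomorphic Poisson bracket on $Z$. Put $z_0=\infty$ and $z_{m+1}=0$. The bracket is non-degenerate exactly on
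\[
X=\bigl\{(z_1,\dots,z_m)\in Z\;\big|\;z_i\ne z_{i+1}\text{ for }0\le i\le m\bigr\}.
\]
The corresponding symplectic form $\Omega$ satisfies the hypotheses of Theorem~\ref{thm:h}. Moreover, $H_2(X,\Z)\cong\Z$ and $[\Omega]\ne0$.
\end{lemma}

\begin{proof}
The symmetric part of $r$ is a sum of Casimir tensors of the $\g_i$. The component of \eqref{eq:cybe} in $\g_i\otimes\g_j\otimes\g_k$ is $[a^{12},b^{13}]+[a^{12},c^{23}]+[b^{13},c^{23}]$, where $a,b,c\in\{r_+,r_-\}$ belong to the pairs $(i,j)$, $(i,k)$, $(j,k)$. By transitivity of the order, $b=a$ or $b=c$. Since $r_+-r_-$ is invariant, the expression does not change if we replace the remaining element by $b$. So it vanishes.

The induced bracket is skew-symmetric, with $\{z_i,z_j\}=z_j(z_i-z_j)$ for $i\le j$. Where all $z_1,\dots,z_m$ are finite, use the coordinates $u_i=z_i-z_{i+1}$, $1\le i\le m$. Then
\begin{equation}\label{eq:logcanonical}
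\{u_i,u_j\}=u_iu_j\qquad(i<j).
\end{equation}
In particular the Jacobi identity holds. The skew-symmetric matrix with all entries $1$ above the diagonal has Pfaffian $1$. So the Pfaffian of the bracket is $\pm u_1\cdots u_m\,\partial_{z_1}\wedge\dots\wedge\partial_{z_m}$. Its coefficient has degree one in $z_1$ and degree two in every other variable. Its zero set in $Z$ is therefore precisely the complement of $X$.

Consider the space
\[
Y_k=\bigl\{(z_1,\dots,z_k)\;\big|\;\infty\ne z_1\ne z_2\ne\dots\ne z_k\bigr\},
\]
where only neighbours are required to differ. With the M\"obius maps $g_b(w)=b-1/w$, the formula $z_j=g_{b_1}\cdots g_{b_j}(\infty)$ identifies $\C^k$ with $Y_k$. Let $X_k=\{z_k\ne0\}\subset Y_k$, and let $X_0$ be a point. Then $X=X_m$ is an open subset of $\C^m$. The complement of $X_k$ in $Y_k$ is a smooth hypersurface isomorphic to $X_{k-1}$. The Thom isomorphism gives $\tilde H_j(X_k)\cong H_{j-1}(X_{k-1})$, and hence $H_2(X)\cong H_0(X_{m-2})\cong\Z$.

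On the torus $(\C^*)^m\subset X$ with coordinates $u_i$, equation \eqref{eq:logcanonical} shows that $\Omega$ has constant coefficients in the forms $\D u_i/u_i$. It thus has a nonzero period on a real two-torus. So $[\Omega]\ne0$, and the group of periods is cyclic.

The exponential map, composed with a linear isomorphism, is a symplectic map from $\C^m$ onto this torus. It remains to move an arbitrary point of $X$ into the torus by a symplectic automorphism of $X$. The Hamiltonian flow of $z_1$ fixes $z_1$ and moves every other $z_j$ by the M\"obius vector field $w(z_1-w)\partial_w$. It is complete on $\C\times(\CP^1)^{m-1}$ and preserves the non-degenerate locus $X$. This vector field does not vanish at $w=\infty$. After a small nonzero time all coordinates of the given point are therefore finite.
\end{proof}

The next statement makes $X$ a universal target.

\begin{proposition}\label{prop:universal}
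There is a map $\gamma\colon\CP^n\to X$ such that $\gamma^*[\Omega]\ne0$ and $\gamma^*TX$ is trivial as a complex symplectic vector bundle.
\end{proposition}

\begin{proof}
Give $\CP^1$ a round metric of curvature $1$ in which $0$ and $\infty$ have distance $\pi/2$, and let $A$ be its antipodal map. Let $\mathcal P$ be the space of paths from $\infty$ to $A(0)$. It is homotopy equivalent to the based loop space of $\Sph^2$.

For a point of $X$ put $y_i=A^i(z_i)$, $0\le i\le m+1$. Since $m$ is even, $y_0=\infty$ and $y_{m+1}=A(0)$. The condition $z_i\ne z_{i+1}$ says that $y_i$ and $y_{i+1}$ are not antipodal. Joining them by minimal geodesics identifies $X$ with a space of broken geodesics and defines a map $\iota\colon X\to\mathcal P$.

We first find a map $\nu\colon\CP^n\to\mathcal P$ which is nonzero on $H_2$. The cells of $\Sigma\CP^n$ have odd dimensions. The groups $\pi_{2k}(\Sph^3)$ are finite, and the $d$-th power map of the group $\Sph^3$ multiplies them by $d$. Extending cell by cell, and composing with power maps when necessary, we obtain a map $\Sigma\CP^n\to\Sph^3$ of nonzero degree on the bottom cell. Its adjoint is nonzero on $H_2$. By the Hopf fibration, $\mathcal P$ is homotopy equivalent to the product of a circle and the loop space of $\Sph^3$. This gives $\nu$.

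The geodesics in $\mathcal P$ are non-degenerate. There is one of length $(k+\frac12)\pi$ and index $k$ for each $k\ge0$. Thus all geodesics of length greater than $(m+\frac34)\pi$ have index greater than $m$. Since $\CP^n$ has dimension $m$, Morse theory \cite[\S\S16--17]{milnor} deforms $\nu$ to a family of broken geodesics of length less than $(m+1)\pi$. Divide each of them into $m+1$ arcs of equal length. These arcs are shorter than $\pi$, so the division points define a map $\gamma_0\colon\CP^n\to X$. Straightening the arcs gives $\iota\circ\gamma_0\simeq\nu$. Hence $\gamma_0$ is nonzero on $H_2$, and $\gamma_0^*[\Omega]\ne0$ by Lemma~\ref{lem:target}.

The bundle $\gamma_0^*TX$ is trivial as a complex vector bundle, since $X$ is open in $\C^m$. Its symplectic structure group reduces to the compact group $\mathrm{Sp}(n)$. Suppose that the symplectic bundle is trivial over $\CP^{k-1}$, where $k\le n$. Over $\CP^k$ it is then pulled back from an element of $\pi_{2k}(B\mathrm{Sp}(n))$ under the collapse $\CP^k\to\Sph^{2k}$. By Bott periodicity this group is $0$, $\Z/2$ or $\Z$. In the last case the element is detected by a Chern class, and so it vanishes.

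The self-map of $\CP^n$ which squares all homogeneous coordinates preserves each $\CP^k$ and has degree $2^k$ on $\Sph^{2k}$. Pulling back by it therefore makes the bundle trivial over $\CP^k$. It multiplies $H^2$ by $2$. Composing $\gamma_0$ with $n$ such maps gives $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part \textit{ii.)} follows from Propositions~\ref{prop:quantize} and~\ref{prop:obstructions} and Chern--Weil theory.

For \textit{i.)}, write $[\omega]=s\,a$, with $s\ne0$ real and $a$ integral. Since $\dim M=2n$, the class $a$ is the pull-back of the hyperplane class under a map $M\to\CP^n$. Let $f_0$ be a smooth map homotopic to its composition with $\gamma$. After multiplying $r$, and hence $\Omega$, by suitable nonzero constants, we have $f_0^*[\Omega]=[\omega]$. Both $f_0^*TX$ and $T_\C M$ are trivial symplectic bundles. Theorem~\ref{thm:h} therefore gives a map $f\colon M\to X$ with $f^*\Omega=\omega$.

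The map $\D f\colon T_\C M\to f^*TX$ is a symplectic isomorphism. For $\xi\in\g$, with holomorphic vector field $\xi_X$ on $X$, put $\phi(\xi)=(\D f)^{-1}(\xi_X\circ f)$. Then $\phi(\xi)(w\circ f)=(\xi_Xw)\circ f$ for every local holomorphic function $w$. The differentials of the functions $w\circ f$ span $T^*_\C M$, so $\phi$ is a Lie algebra homomorphism. Since $\D f$ is symplectic and $r$ induces the bracket of $X$, it also induces the bracket of $M$. Proposition~\ref{prop:quantize} now gives the star product.
\end{proof}

The symmetric part of an $r$-matrix can spoil associativity when \eqref{eq:star} is applied to tensor fields. For our $r$-matrix this does not happen.

\begin{proposition}[Tensor fields]\label{prop:tensor}
In the preceding construction, let $\g$ act by Lie derivatives. Formula \eqref{eq:star} remains associative when $\mu$ is the tensor product of complex tensor fields, or the wedge product of complex differential forms. In the latter case $\D$ remains a graded derivation.
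\end{proposition}

\begin{proof}
The bundle $T_\C M$ is the sum of the line bundles pulled back from the tangent bundles of the factors of $Z$. The action preserves every monomial in these line bundles and their duals. Up to a constant, the Casimir tensor acts on each factor as $(z-w)^2\partial_z\otimes\partial_w$. This coefficient and its first derivatives vanish on the diagonal, while its mixed second derivative is constant. For sections $S,S'$ of monomials with multidegrees $k,k'\in\Z^m$, we thus get
\[
\mu\bigl(\cas\acts(S\otimes S')\bigr)=\text{const}\cdot\sum_ik_ik'_i\;\mu(S\otimes S').
\]
After taking the product of three such sections, $\cas^{12}$ and $\cas^{23}$ therefore act as commuting scalars. So $\Phi$ acts as $1$, and \eqref{eq:J} gives associativity. The last assertion holds because Lie derivatives commute with $\D$.
\end{proof}

\subsection{Examples: the sphere and the other surfaces}

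The space $B\mathrm{Sp}(1)$ is $3$-connected, so $T_\C M$ is symplectically trivial for every symplectic surface. On a connected surface every symplectic form is rational. This proves the first part of Corollary~\ref{cor:low}. For the sphere, the map $f$ can be written down without the $h$-principle.

\begin{example}[The sphere]
For $n=1$, use the coordinates $x=z_1$ and $y=1/z_2$. Then $X=\{xy\ne1\}\subset\C^2$ and $\{x,y\}=1-xy$, the classical limit of the $q$-oscillator. Let $\zeta\in[-1,1]$ be the height and $\alpha$ the longitude on $\Sph^2$. The functions
\[
x=\sqrt{1-\zeta^2}\;\mathrm e^{\I\alpha},\qquad
y=\frac{1+\mathrm e^{\I\pi\zeta}}{1-\zeta^2}\;\bar x
\]
are smooth on $\Sph^2$ and satisfy $1-xy=-\mathrm e^{\I\pi\zeta}\ne0$. Away from the poles, and hence everywhere,
\[
\frac{\D x\wedge\D y}{1-xy}=-\frac{\D x}x\wedge\frac{\D(1-xy)}{1-xy}=\pi\,\D\alpha\wedge\D\zeta .
\]
This is a multiple of the round area form. So the round sphere has a quasi-commutative star product. By Proposition~\ref{prop:obstructions}, this cannot be achieved with a twist, nor with a real $r$-matrix acting by real vector fields.
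\end{example}

\subsection{Examples: dimension four and higher}

Over a four-manifold, an $\mathrm{Sp}(2)$-bundle is trivial if and only if its second Chern class vanishes. For $T_\C M$ this class is $-p_1(M)$. If $M$ is closed and connected, it evaluates to $-3$ times the signature, and $H^4(M,\Z)\cong\Z$. The second part of Corollary~\ref{cor:low} now follows from Theorem~\ref{thm:main}. If $M$ is connected and not compact, then $H^4(M,\Z)=0$, so every rational symplectic form has a quasi-commutative star product.

\begin{example}[Four-manifolds]
All $\Sph^2$-bundles over closed surfaces have signature zero, including the simply connected manifolds $\Sph^2\times\Sph^2$ and $\CP^2\#\overline{\CP^2}$. So do all products of a circle with a closed oriented three-manifold. Every rational symplectic form on these manifolds has a quasi-commutative star product. The K3 surface has none. Since rational forms are dense, a closed connected four-manifold which admits symplectic forms has a quasi-commutative star product for one of them exactly when its signature vanishes.
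\end{example}

\begin{example}[Higher dimensions]
Suppose that $TM$, with a compatible almost complex structure, is stably trivial as a complex bundle. Then $T_\C M\cong TM\oplus T^*M$ is stably trivial as a symplectic bundle. It is even trivial, since $\dim M=2n$ lies in the stable range of $\mathrm{Sp}(n)$. Thus Theorem~\ref{thm:main} applies if $\omega$ is rational. In particular, it applies to every symplectic form on $\R^{2n}$, including the exotic ones.

In contrast, $p_1(\CP^n)\ne0$ for $n\ge2$. These projective spaces therefore have no quasi-commutative symplectic star product for any quantum group. In particular they have no symplectic twist star product for any finite-dimensional Lie algebra, which removes the restriction to $\mathfrak{gl}_{n+1}(\C)$ in \cite{dandrea}.
\end{example}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{andersen} Anders\'en, E., Lempert, L.: \emph{On the group of holomorphic automorphisms of $\C^n$}. Invent. Math. \textbf{110} (1992), 371--388.

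\bibitem{aschieri} Aschieri, P., Schenkel, A.: \emph{Noncommutative connections on bimodules and Drinfeld twist deformation}. Adv. Theor. Math. Phys. \textbf{18} (2014), 513--612.

\bibitem{bayen} Bayen, F., Flato, M., Fr{\o}nsdal, C., Lichnerowicz, A., Sternheimer, D.: \emph{Deformation theory and quantization}. Ann. Phys. \textbf{111} (1978), 61--151.

\bibitem{beww} Bieliavsky, P., Esposito, C., Waldmann, S., Weber, T.: \emph{Obstructions for twist star products}. Lett. Math. Phys. \textbf{108} (2018), 1341--1350. arXiv:1607.06926.

\bibitem{boalch} Boalch, P.: \emph{Wild character varieties, points on the Riemann sphere and Calabi's examples}. Adv. Stud. Pure Math. \textbf{76} (2018), 67--94.

\bibitem{boucetta} Boucetta, M.: \emph{Solutions of the classical Yang--Baxter equation and noncommutative deformations}. Lett. Math. Phys. \textbf{83} (2008), 69--81.

\bibitem{costabel} Costabel, M., McIntosh, A.: \emph{On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains}. Math. Z. \textbf{265} (2010), 297--320.

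\bibitem{dandrea} D'Andrea, F., Weber, T.: \emph{Twist star products and Morita equivalence}. C. R. Math. Acad. Sci. Paris \textbf{355} (2017), 1178--1184.

\bibitem{drinfeld} Drinfel'd, V. G.: \emph{Quantum groups}. Proceedings of the International Congress of Mathematicians (Berkeley, 1986), 798--820.

\bibitem{ek} Etingof, P., Kazhdan, D.: \emph{Quantization of Lie bialgebras, I}. Selecta Math. (N.S.) \textbf{2} (1996), 1--41.

\bibitem{forstneric} Forstneri\v c, F.: \emph{Actions of $(\R,+)$ and $(\C,+)$ on complex manifolds}. Math. Z. \textbf{223} (1996), 123--153.

\bibitem{flo} Forstneri\v c, F., L{\o}w, E., {\O}vrelid, N.: \emph{Solving the $d$- and $\bar\partial$-equations in thin tubes and applications to mappings}. Michigan Math. J. \textbf{49} (2001), 369--416.

\bibitem{forstnericrosay} Forstneri\v c, F., Rosay, J.-P.: \emph{Approximation of biholomorphic mappings by automorphisms of $\C^n$}. Invent. Math. \textbf{112} (1993), 323--349.

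\bibitem{gromov} Gromov, M.: \emph{Partial Differential Relations}. Springer, Berlin, 1986.

\bibitem{guenther} G\"unther, M.: \emph{On the perturbation problem associated to isometric embeddings of Riemannian manifolds}. Ann. Global Anal. Geom. \textbf{7} (1989), 69--77.

\bibitem{hoermander} H\"ormander, L.: \emph{An Introduction to Complex Analysis in Several Variables}. Third edition, North-Holland, Amsterdam, 1990.

\bibitem{libland} Li-Bland, D., \v Severa, P.: \emph{On deformation quantization of Poisson--Lie groups and moduli spaces of flat connections}. Int. Math. Res. Not. (2015), 6734--6751.

\bibitem{low} L{\o}w, E., Wold, E. F.: \emph{Polynomial convexity and totally real manifolds}. Complex Var. Elliptic Equ. \textbf{54} (2009), 265--281.

\bibitem{lu} Lu, J.-H., Mouquin, V.: \emph{Mixed product Poisson structures associated to Poisson Lie groups and Lie bialgebras}. Int. Math. Res. Not. (2017), 5919--5976.

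\bibitem{milnor} Milnor, J.: \emph{Morse Theory}. Princeton University Press, 1963.

\bibitem{webermaster} Weber, T.: \emph{Star products that can not be induced by Drinfel'd twists}. Master thesis, 2016. arXiv:1608.02504.

\bibitem{weberphd} Weber, T.: \emph{Braided commutative geometry and Drinfel'd twist deformations}. PhD thesis. arXiv:2002.11478.

\end{thebibliography}
}

\end{document}
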